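\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\E}[1]{\mathcal{E}\llbracket #1\rrbracket}
\newcommand{\F}[1]{\mathcal{F}\llbracket #1\rrbracket}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ev}{\epsilon}
\newcommand{\nb}{\rightsquigarrow}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{Full Abstraction for the Higher-order Field Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collective systems are assembled from distributed blocks, and their designers need to know when one block may replace another. For the higher-order field calculus, Viroli, Audrito, Damiani, Pianini and Beal addressed this question through adequacy and full abstraction for terminating programs. We show that their syntactic comparison of functions lets contexts separate any two different expressions, so that full abstraction fails as stated. We then solve the problem for the calculus in which functions are compared by tags. We give a compositional semantics that is adequate with no termination hypothesis and fully abstract for the contextual preorder. The result covers all types, open expressions, general recursion and arbitrary contexts, and it holds on each event structure separately. When no functions cross the boundary of an expression, it reduces to the comparison of ordinary field transformers.
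\end{abstract}

\section{Introduction}

Software for sensor networks, robot swarms and other large collectives is increasingly built from libraries of distributed algorithms. Maintaining it raises a basic question: when can one block be exchanged for another without any enclosing application noticing?

Aggregate computing~\cite{BPV} gives this question a precise form. A block is a function on \emph{computational fields}, which are values spread over space and time. In the higher-order field calculus (HFC) of Viroli et al.~\cite{source}, such functions can themselves be stored, sent to neighbours and run where they arrive. That paper links an aggregate denotational semantics to a per-device operational one by an adequacy theorem and a full abstraction theorem. Both assume termination, and the second also assumes faithful data constructors. The second theorem would answer our question, but it does not hold as stated (Proposition~\ref{p:collapse}). The journal version~\cite{TOCL} claims a property called computational abstraction in its place. To our knowledge, no full abstraction theorem for contextual equivalence is known for any field calculus.

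This paper proves one, for HFC with the now customary comparison of functions by tags. The denotation $\den{e}^E$ of an expression on an event structure $E$ is a partial function on finite combinatorial objects, called \emph{tables}, whose form depends only on the types of $e$ and of its free variables. Our main result is
\[
 e_2 \text{ can replace } e_1 \text{ in every context running on } E
 \quad\Longleftrightarrow\quad \den{e_1}^E\subseteq\den{e_2}^E .
\]
Neither termination nor faithfulness is assumed, and the hole may lie under any binder, branch or recursion.

Two features of field computation make the problem hard. First, different closures with the same tag exchange messages, so a closure has no meaning in isolation. Tables therefore describe what a context knows across its whole causal past. Second, $\kw{rep}$ and $\kw{nbr}$ cannot feed the result that a neighbour obtained from a call into the same call without delay. We overcome this by repeating the whole interaction on growing initial parts of the event structure.

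Section~\ref{s:related} discusses earlier work and the comparison of functions. Section~\ref{s:calculus} presents the calculus, and Sections~\ref{s:den} and~\ref{s:op} its two semantics. Section~\ref{s:prop} states the results, Section~\ref{s:ex} applies them to an example, and Section~\ref{s:concl} concludes. The main proofs are in Appendix~\ref{s:app}.

\section{Related Work and Background}\label{s:related}

\subsection{Semantics of field calculi}

Event structures, field evolutions and the reading of a call as a partition of the network come from~\cite{source}. Later calculi identify a function by a name or tag attached to its definition~\cite{TOCL,NC,XC}, and we follow them. The universality theorem of~\cite{univ} shows that computable first-order space-time functions are programmable. Its use of nested $\kw{nbr}$ expressions to collect the causal past is the starting point of our definability proof, where we must also reproduce calls to unknown higher-order code. The delay caused by $\kw{rep}$ and $\kw{nbr}$ was identified in~\cite{univ} and removed by the $\kw{share}$ construct of~\cite{share}, which we include.

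\subsection{Full abstraction for higher-order languages}

Obtaining full abstraction from the definability of finite elements is a classical method~\cite{Milner}, used in the game models of PCF~\cite{AJM,HO}. Our tables are a distributed form of the innocent strategies of Hyland and Ong~\cite{HO}, which choose each move from a \emph{view} of the interaction. Representing a term by the finite sets of Opponent views that it completes is an idea of Churchill, Laird and McCusker~\cite{CLM}. Koutavas, Lin and Tzevelekos~\cite{KLT} give a related treatment of call-by-value PCF. Those languages have no communication, persistent state or observable function identity. The privacy phenomenon of Section~\ref{s:ex} resembles the sealing studied by Sumii and Pierce~\cite{SP}.

\subsection{Comparing functions}

In~\cite{source}, devices align at a call when they hold syntactically identical functions, and a context is an expression $e'$ into whose free variable $x$ the tested expression is substituted. These conventions leave no non-trivial equivalence.

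\begin{prop}[Collapse]\label{p:collapse}
In the calculus of~\cite{source}, any two different closed expressions $e_1,e_2$ of the same local return type are separated by a context of type $\kw{num}$, on two devices firing once each.
\end{prop}
\begin{proof}
Let $t(z)$ be $()\Rightarrow\kw{fst}(\kw{Pair}(\texttt{min-hood}(\kw{nbr}\{\kw{uid}()\}),\,()\Rightarrow z))$, and let $e'$ be $\kw{mux}(\kw{uid}()=1,\,t(x),\,t(e_1))()$. Device $1$ fires, and then device $2$ fires with its message. For $x:=e_1$ they call the same function, and device $2$ outputs $1$. For $x:=e_2$ they do not align, and it outputs $2$. Neither $e_i$ is evaluated.
\end{proof}

Since $1+1$ and $2$ have the same denotation, this refutes Theorem~3 of~\cite{source} as stated. A useful full abstraction theorem requires another notion of function identity.

\section{The Calculus: Syntax and Typing}\label{s:calculus}

\subsection{Syntax and typing}

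Overbars denote sequences, and $B$ ranges over base types, including $\kw{bool}$ and $\kw{num}$. Local types $L$, types $T$ and expressions $e$ are
\begin{align*}
L &::= B \mid \kw{pair}(L,L)\mid \kw{list}(L)\mid (\ov T)\to T \qquad\qquad T ::= L\mid \kw{field}(L)\\
e &::= x \mid b(\ov e)\mid \kw{fun}^\tau f(\ov x)\{e\}\mid e(\ov e)\mid \kw{nbr}\{e\}\mid \kw{rep}(e)\{x\Rightarrow e\}\mid \kw{share}(e)\{x\Rightarrow e\}\mid \kw{solo}\{e\}.
\end{align*}
An abstraction may call itself through $f$. It carries a \emph{tag} $\tau$, and different abstractions in a program carry different tags. The construct $\kw{solo}\{e\}$ evaluates $e$ with no neighbours and no memory.

Typing is simple typing, with the following rules. If $e:L$, then $\kw{nbr}\{e\}:\kw{field}(L)$ and $\kw{solo}\{e\}:L$. A $\kw{rep}$ or $\kw{share}$ expression and its two subexpressions have the same local type $L$, with $x:L$ for $\kw{rep}$ and $x:\kw{field}(L)$ for $\kw{share}$. The free variables of $\kw{fun}$ and $\kw{solo}$ expressions have local types. A \emph{program} is a closed expression of type $\kw{num}$.

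We omit irrelevant tags and function names. As usual, $\kw{let}$ abbreviates the call of an abstraction, and $\kw{if}(e)\{e_1\}\kw{else}\{e_2\}$ abbreviates $\kw{mux}(e,\kw{fun}()\{e_1\},\kw{fun}()\{e_2\})()$.

\subsection{Values and built-ins}

Devices $\delta$ are natural numbers, and these belong to $\kw{num}$. Values are typed. A local value is a base value, a pair, a list, or a \emph{closure} $\langle\tau,\rho\rangle$, whose \emph{state} $\rho$ gives values to the free variables of the abstraction $\tau$. A \emph{neighbouring field} $\phi$ is a finite map from devices to local values, defined at the current device $\delta$. To \emph{align} $\phi$ to a set $N\ni\delta$ is to drop the devices outside $N$ and to give the missing ones the value $\phi(\delta)$. Aligning a local value does nothing.

A built-in $b$ is a partial function of its arguments, the device $\delta$, the set $N$ of aligned devices, and a sensor reading $\sigma$ of a fixed function-free local type. The neighbouring fields it takes and returns have domain $N$. Built-ins are \emph{opaque} on closures: they create none, and they commute with each type-preserving substitution of closures that preserves equality and inequality of tags. The set of built-ins is arbitrary, provided that it contains:
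\begin{itemize}
\item literals for base values, the constructors and destructors of pairs and lists, and $\kw{mux}$;
\item structural equality $=$, which compares closures by their tags;
\item $\kw{uid}()$ and $\kw{sense}()$, which return $\delta$ and $\sigma$;
\item $\kw{tolist}$, which lists the entries of a neighbouring field in order of device, and $\kw{tofield}$, which turns such a list into a neighbouring field aligned to $N$.
\end{itemize}

\begin{remark}[Relation to the Original Calculus]
Types are monomorphic, as in the adequacy and full abstraction theorems of~\cite{source}. Declared functions become $\kw{let}$-bound abstractions, and built-ins used as values are wrapped in abstractions. The operators \texttt{map-hood} and \texttt{fold-hood} are programmable by recursion on lists, with $\kw{solo}$ supplying the isolated calls they make. Injected code is modelled by a free variable of function type. Finally, \cite{source} restricts functions that return neighbouring fields in order to keep domains equal. We allow all such functions and align their results.
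\end{remark}

\section{Denotational Semantics}\label{s:den}

\subsection{Preliminary definitions}

An \emph{event structure} $E$ is a finite set of events with an acyclic relation $\ev'\nb\ev$, read ``$\ev'$ is a predecessor of $\ev$''. Each event has a device $\delta_\ev$ and a reading $\sigma_\ev$. The predecessors of an event lie on different devices, and an event has at most one successor on its own device. We write $\ev^-$ for the predecessor of $\ev$ on $\delta_\ev$, if there is one. Every $D\subseteq E$ inherits this structure, and $N_D(\ev)$ consists of $\delta_\ev$ and the devices of the predecessors of $\ev$ in $D$. A subset of $D$ is \emph{initial} if it is closed under predecessors in $D$.

A \emph{field evolution} on $D$ gives each $\ev\in D$ a value, neighbouring fields having domain $N_D(\ev)$. For a map $\Phi$ from events to values, $\Phi\rs D$ is obtained by keeping the events $\ev\in D$ and aligning $\Phi(\ev)$ to $N_D(\ev)$. For local-valued $\Psi,\Phi$ on $D$ we define:
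\begin{itemize}
\item $\mathrm{prev}(\Psi,\Phi)(\ev)$ is $\Psi(\ev^-)$ if $\ev^-$ exists in $D$, and $\Phi(\ev)$ otherwise;
\item $\mathrm{gather}(\Psi,\Phi)(\ev)$ maps $\delta_\ev$ to $\Phi(\ev)$, and maps $\delta_{\ev'}$ to $\Psi(\ev')$ for each predecessor $\ev'\in D$ on another device.
\end{itemize}

\subsection{Aggregate semantics of expressions}\label{s:agg}

A \emph{call relation} $\K$ is a set of tuples $(D,F,\ov\Phi,\Psi)$, read ``on $D$, the field of closures $F$ applied to $\ov\Phi$ yields $\Psi$''. Given $\K$, a domain $D$ and an assignment $X$ of field evolutions to variables, $\E{e}^D_X(\K)$ is the following set of field evolutions on $D$. We omit the parameters that stay fixed.
\begin{align*}
\E{x}&=\{X(x)\}\\
\E{b(\ov e)}&=\{\lambda\ev.\,b_{\delta_\ev,N_D(\ev),\sigma_\ev}(\ov\Phi(\ev)) : \ov\Phi\in\E{\ov e},\ b\text{ is defined at every }\ev\}\\
\E{\kw{fun}^\tau f(\ov x)\{e\}}&=\{\lambda\ev.\,\langle\tau,\ X(\ev)\text{ restricted to the free variables}\rangle\}\\
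\E{e_0(\ov e)}&=\{\Psi: F\in\E{e_0},\ \ov\Phi\in\E{\ov e},\ (D,F,\ov\Phi,\Psi)\in\K\}\\
\E{\kw{nbr}\{e\}}&=\{\mathrm{gather}(\Phi,\Phi):\Phi\in\E{e}\}\\
\E{\kw{rep}(e_1)\{x\Rightarrow e_2\}}&=\{\Psi:\Phi\in\E{e_1},\ \Psi\in\E{e_2}_{X[x\mapsto\mathrm{prev}(\Psi,\Phi)]}\}\\
\E{\kw{share}(e_1)\{x\Rightarrow e_2\}}&=\{\Psi:\Phi\in\E{e_1},\ \Psi\in\E{e_2}_{X[x\mapsto\mathrm{gather}(\Psi,\mathrm{prev}(\Psi,\Phi))]}\}\\
\E{\kw{solo}\{e\}}&=\{\Psi:\Psi\rs\{\ev\}\in\E{e}^{\{\ev\}}_{X\rs\{\ev\}}\text{ for all }\ev\in D\}
\end{align*}

A \emph{library} $\Lambda$ gives each of its tags an operator $\Lambda_\tau(\K)(D,F,\ov\Phi)$, monotone in $\K$, which returns a set of results when all closures in $F$ have tag $\tau$. An abstraction $\kw{fun}^\tau f(\ov x)\{e\}$ contributes the operator $\E{e}^D_X(\K)$, where $X(\ev)$ is the state of $F(\ev)$ extended by $f\mapsto F(\ev)$ and $\ov x\mapsto\ov\Phi(\ev)$. The library $\Lambda_e$ collects the contributions of all abstractions in $e$.

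For a general $F$, let $D_\tau$ be the set of events where $F$ has tag $\tau$. Let $\mathcal G_\Lambda(\K)$ consist of the tuples
\[
\Bigl(D,\ F,\ \ov\Phi,\ \bigl(\textstyle\bigcup_\tau\Psi_\tau\bigr)\rs D\Bigr)
\quad\text{with}\quad \Psi_\tau\in\Lambda_\tau(\K)(D_\tau,\,F\rs D_\tau,\,\ov\Phi\rs D_\tau)
\]
for each tag $\tau$ occurring in $F$. We write $\K_\Lambda$ for the least fixed point of $\mathcal G_\Lambda$. An \emph{outcome} of a program $P$ on $E$ is an element of $\E{P}^E(\K_{\Lambda_P})$. Theorem~\ref{t:adeq} shows that there is at most one.

This semantics still exposes the states of closures. We now describe how much of it a context can see.

\subsection{Views and tables}\label{s:tables}

Fix a function type $U$. Its subterms, including $U$, are the \emph{interface types}. A \emph{view} records what one run of a function body knows. It is a finite object
\[
W=(W_0,\ \delta,\ \sigma,\ \ov v,\ I;\ r_1,\dots,r_k),\qquad k\ge0 .
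\]
The \emph{creator} $W_0$ is a view or the symbol $\circ$. The sequence $\ov v$ holds the called closure and its arguments. The \emph{inbox} $I$ is a finite map from devices to views, and the $r_j$ are \emph{replies}. All of $\ov v,\ov r$ have interface types. The \emph{height} of $W$ is $0$ if $I$ is empty, and otherwise one more than the greatest height in $I$.

The \emph{handles} of $W$ are the occurrences of closures in it, including those in $W_0$ and $I$, but excluding those inside other closures. They are numbered from left to right. The \emph{shape} $|W|$ is obtained by erasing the handles, keeping only their types and which of them have equal tags. A \emph{pattern} $u$ is a value of interface type with handle numbers in place of closures, and $u[W]$ is its instance at $W$.

A \emph{table} $S$ of type $U$ has finitely many tags, each with an interface function type, among them a root tag $\tau_0:U$. It partially maps shapes to well-typed \emph{actions}
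\[
\kw{new}(\tau),\qquad \kw{call}(s,u_0,\ov u),\qquad \kw{ret}(u).
\]
Here $\tau$ is a tag of $S$, and $s\in\mathbb Q$ is a \emph{site}. Each site is used with one function type. The table is \emph{finite} if it has finitely many entries. We extend values with the closures of $S$: the root $\langle\tau_0,\circ\rangle$, and $\langle\tau,W\rangle$ whenever $S|W|=\kw{new}(\tau)$.

Let $W^j$ be $W$ with only its first $j$ replies. A view $W$ with $k$ replies \emph{follows} $S$ if:
\begin{itemize}
\item for each $j<k$, either $S|W^j|=\kw{new}(\tau)$ and $r_{j+1}=\langle\tau,W^j\rangle$, or $S|W^j|$ is a call;
\item the sites of these calls strictly increase, and $S|W|$ is a return.
\end{itemize}
Let $F$ be a field of closures of $S$ with one tag. A \emph{session} on $(D,F,\ov\Phi)$ over $\K$ is a family $(W_\ev)_{\ev\in D}$ of views following $S$ such that:
\begin{enumerate}
\item[(S1)] the creator of $W_\ev$ is the state of $F(\ev)$, and its next components are $\delta_\ev$, $\sigma_\ev$ and $F(\ev),\ov\Phi(\ev)$;
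\item[(S2)] the inbox of $W_\ev$ maps $\delta_{\ev'}$ to $W_{\ev'}$, for exactly the predecessors $\ev'\in D$ of $\ev$;
\item[(S3)] for each site $s$ used, $(D_s,F_s,\ov\Phi_s\rs D_s,\Psi_s)\in\K$, where $D_s$ is the set of events calling at $s$, the maps $F_s,\ov\Phi_s$ give the instances of their patterns, and $\Psi_s$ gives their replies.
\end{enumerate}
Its result is $(\lambda\ev.\,u_\ev[W_\ev])\rs D$, where $S|W_\ev|=\kw{ret}(u_\ev)$. The results of sessions define a monotone operator for each tag of $S$. We may therefore use $S$ as a constant in expressions: it denotes its root closure and contributes these operators to the library. Tags are always renamed apart, which does not affect outcomes.

\subsection{Denotations}

Let $\ov x:\ov T\vdash e:T$. Put $\hat e=\kw{fun}(\ov x)\{e\}$, of type $A=(\ov T)\to T$. The \emph{denotation} of $e$ on $E$ is the partial function
\[
\den{e}^E(S)=\text{the outcome of }S(\hat e)\text{ on }E,\qquad S\text{ a finite table of type }(A)\to\kw{num}.
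\]
Denotations are ordered by inclusion of graphs. A table contains no expressions, and the only types it mentions are subterms of $(A)\to\kw{num}$.

\section{Operational Semantics}\label{s:op}

We present the device semantics with value-trees written as \emph{logs}, which are finite maps from paths to values. The firing at $\ev$ reads the logs of its predecessors and builds its own log $\theta_\ev$. A predecessor $\ev'$ is \emph{aligned at} a path $\pi$ if $\pi\in\mathrm{dom}\,\theta_{\ev'}$. The set $N_\pi$ consists of $\delta_\ev$ and the devices of these predecessors.

The program is evaluated at the empty path. Evaluation at $\pi$ logs its result at $\pi$. It evaluates the $i$-th operand at $\pi i$, from left to right, counting the function in a call as operand $0$. Variables are looked up in the environment, abstractions yield closures, and built-ins use $N_\pi$. The other rules are as follows.
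\begin{itemize}
\item \emph{Call.} If the function has tag $\tau$, align the arguments to $N_{\pi\tau}$ and run the closure at $\pi\tau$. Align the result to $N_\pi$. An ordinary closure is run by evaluating its body in its state, extended with the closure itself and the arguments.
\item $\kw{nbr}\{e\}$. Map $\delta_\ev$ to the value of $e$, and $\delta_{\ev'}$ to $\theta_{\ev'}(\pi1)$ for each aligned $\ev'$ on another device.
\item $\kw{rep}(e_1)\{x\Rightarrow e_2\}$. Let $v$ be $\theta_{\ev^-}(\pi)$ if $\ev^-$ is aligned, and the value of $e_1$ otherwise. Evaluate $e_2$ at $\pi2$ with $x\mapsto v$.
\item $\kw{share}$. Proceed as for $\kw{rep}$, but bind $x$ to the field mapping $\delta_\ev$ to $v$, and $\delta_{\ev'}$ to $\theta_{\ev'}(\pi)$ for each aligned $\ev'$ on another device.
\item $\kw{solo}\{e\}$. Evaluate $e$ at $\pi\ev$, where no predecessor is aligned.
\end{itemize}
A closure of a table $S$ is run at $\pi$ by opening a view as in (S1), with the final views logged at $\pi$ by the aligned predecessors as its inbox. The actions of $S$ are then performed in turn. A $\kw{new}$ appends the new closure. A call at site $s$ is executed at $\pi s$, with arguments aligned to $N_{\pi s}$, and appends its result. A return logs the view and yields its value, aligned to $N_\pi$. The run fails if $S$ is undefined or the sites do not increase.

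A path determines the construct evaluated there, so aligned values have the same type. We write $P\Downarrow_E\Phi$ if every firing in $E$ terminates without failure, with value $\Phi(\ev)$ at $\ev$. In an infinite execution with finite causal pasts, a firing depends only on its past, so finite event structures lose nothing.

\section{Properties}\label{s:prop}

\subsection{Adequacy}

A call relation is \emph{causal} if $\Psi$ is determined by $(D,F,\ov\Phi)$ and the relation is closed under restriction to initial subsets of $D$.

\begin{thm}[Adequacy]\label{t:adeq}
For every program $P$, possibly containing tables, $P\Downarrow_E\Phi$ if and only if $\Phi$ is an outcome of $P$ on $E$. Moreover, $\K_{\Lambda_P}$ is causal.
\end{thm}
\begin{proof} See Appendix~\ref{a:adeq}. \end{proof}

\subsection{Full abstraction}

A \emph{context} for $\ov x:\ov T\vdash T$ is a table-free program with a hole of type $T$, typed as though all of $\ov x$ were free in the hole. We write $e_1\lesssim_E e_2$ if $C[e_1]\Downarrow_E\Phi$ implies $C[e_2]\Downarrow_E\Phi$ for all contexts $C$ and all $\Phi$.

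\begin{thm}[Full Abstraction]\label{t:fa}
Let $\ov x:\ov T\vdash e_1,e_2:T$, and let $E$ be any event structure.
\begin{enumerate}
\item $e_1\lesssim_E e_2$ if and only if $\den{e_1}^E\subseteq\den{e_2}^E$.
\item There is a context in which $e_1$ and $e_2$ both have outcomes on $E$, and these differ, if and only if $\den{e_1}^E(S)$ and $\den{e_2}^E(S)$ are defined and different for some $S$.
\end{enumerate}
In both parts, a separating context can be chosen without $\kw{share}$ and $\kw{solo}$.
\end{thm}
\begin{proof} See Appendix~\ref{a:main}. \end{proof}

Hence contextual equivalence over any class of event structures, such as those allowed by a given network model, is equality of denotations on that class. Part~2 applies when only terminating runs are compared. The last sentence shows that $\kw{share}$, although it speeds up computations~\cite{share}, gives contexts no additional power of observation.

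The next theorem defines each construct directly on denotations.

\begin{thm}[Compositionality]\label{t:comp}
Let $C[\cdot_1,\dots,\cdot_n]$ be an expression with holes, and let $\ov x_i:\ov T_i\vdash e_i:T_i$ fit the $i$-th hole. Then
\[
\den{C[e_1,\dots,e_n]}^E=\bigcup\ \den{C[R_1(\ov x_1),\dots,R_n(\ov x_n)]}^E,
\]
where $R_i$ ranges over the finite tables of type $(\ov T_i)\to T_i$ with $\den{R_i(\ov x_i)}^E\subseteq\den{e_i}^E$.
\end{thm}
\begin{proof} See Appendix~\ref{a:main}. \end{proof}

When $C$ is a single construct, the right-hand side involves only the denotations of the operands, finite tables, and the semantics of that construct in Section~\ref{s:agg}.

Tables can be dispensed with when no function crosses the boundary of an expression, whatever it uses internally. Write $\F{e}^D_X=\E{e}^D_X(\K_{\Lambda_e})$ for the partial field transformer computed by $e$.

\begin{thm}[Function-free Interfaces]\label{t:fo}
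Suppose that no function type occurs in $\ov T,T$. Then $e_1\lesssim_E e_2$ for all $E$ if and only if $\F{e_1}^D_X\subseteq\F{e_2}^D_X$ for all event structures $D$ and all $X$.
\end{thm}
\begin{proof} See Appendix~\ref{a:main}. \end{proof}

\section{An Example: Private Tokens}\label{s:ex}

The following function makes a token that holds a number $y$. Only a token whose flag $k$ is true reports what its neighbours hold.
\[
\kw{token}=\kw{fun}(k,y)\{\ \kw{fun}^\tau()\{\ \kw{mux}(k,\ \texttt{min-hood}(\kw{nbr}\{y\}),\ 0)\ \}\ \}
\]
Consider two blocks, each with its own $\kw{let}$-binding of $\kw{token}$ and with a free variable $z:\kw{num}$:
\[
a(z)=\kw{token}(\kw{False},z),\qquad b(z)=\kw{Pair}(\kw{token}(\kw{False},z),\ \kw{token}(\kw{True},5)).
\]

The block $a(z)$ keeps $z$ secret. A table cannot create a closure with tag $\tau$, so in a run against $a(z)$ every such closure has a false flag and returns $0$. The runs of a table against $a(z)$ and $a(0)$ thus pass through the same shapes. Hence $\den{a(z)}^E=\den{a(0)}^E$. By Theorem~\ref{t:fa}, no context can separate the two blocks, however it stores, moves or calls the tokens.

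The block $b(z)$ leaks $z$. Take $\ev_1\nb\ev_2$ on different devices, and a table that calls the block with argument $1$ at site $0$. At site $1$, it calls the first component at $\ev_1$ and the second at $\ev_2$. These align, so the reply at $\ev_2$ is $1$ for $b(z)$ and $0$ for $b(0)$.

Now $\kw{token}(\kw{False},1)$ and $\kw{token}(\kw{False},0)$ have the same tag, and each computes the constant $0$ when all events hold it. A semantics that denoted a closure by its tag and this operator, on the pattern of~\cite{source}, would identify $b(1)$ with $b(0)$. It would therefore be unsound for the tagged calculus.

\section{Conclusion and Future Work}\label{s:concl}

With functions compared by tags, the higher-order field calculus has an adequate, compositional and fully abstract semantics at all types, without a termination hypothesis. With functions compared by their text, contextual equivalence collapses.

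At higher types our model is of the game-theoretic kind. We have not obtained an extensional presentation like the one O'Hearn and Riecke gave for PCF~\cite{OR}, and Loader's undecidability theorem for finitary PCF~\cite{Loader} suggests that no effective one should be expected. Polymorphism also remains to be treated, as does the exchange calculus~\cite{XC} when equality on functions is unavailable.

\appendix
\section{Appendix: Proofs of the Main Theorems}\label{s:app}

\subsection{Adequacy}\label{a:adeq}

\begin{proof}[Proof of Theorem~\ref{t:adeq}]
We prove the equivalence for any expression $e$ and assignment $X$ on $D$, where each $\ev\in D$ fires $e$ in the environment $X(\ev)$.

Each clause has finitely many premises. So $\Phi\in\E{e}^D_X(\K_\Lambda)$ holds exactly when it has a finite derivation from the clauses of Sections~\ref{s:agg} and~\ref{s:tables}. Address the nodes of a derivation by paths as in Section~\ref{s:op}. A node $\pi$ carries a domain $D_\pi$, a field evolution $\Phi_\pi$, and environments or views. We pass between derivations and families of logs by
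\[
D_\pi=\{\ev:\pi\in\mathrm{dom}\,\theta_\ev\},\qquad \Phi_\pi(\ev)=\theta_\ev(\pi),
\]
and similarly for environments and views.

The predecessors aligned at $\pi$ are then the predecessors in $D_\pi$, so $N_\pi=N_{D_\pi}(\ev)$. It follows that the aggregate clause holds at $\pi$ exactly when the operational rule holds at $\pi$ for every $\ev\in D_\pi$. For variables, built-ins, abstractions and $\kw{nbr}$, the definitions coincide pointwise. A call splits $D_\pi$ into the sets $D_{\pi\tau}$ and makes the same alignments in both semantics. A session uses the sets $D_{\pi s}$, and $\kw{solo}$ uses the singletons $D_{\pi\ev}$. For $\kw{rep}$ and $\kw{share}$, the evolution $\Psi=\Phi_\pi$ is read only at predecessors, where it equals the logged value.

If all firings complete, their finitely many finite logs therefore form a derivation. Conversely, a derivation gives each $\ev$ a finite tree of rule instances, relative to the logs of its predecessors. The rules are deterministic, so by induction along $\nb$ this tree is the firing at $\ev$.

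Finally, take $e=x_0(\ov x)$. Firings are deterministic and depend only on their past, so $\K_\Lambda$ is causal.
\end{proof}

From now on we use the two semantics interchangeably.

\subsection{From code to tables}

\begin{lem}[Tabulation]\label{l:tab}
For every closed table-free abstraction $g:U$ there is a table $S_g$ of type $U$ with the following property. In any program, possibly containing other tables, replacing $g$ by $S_g$ changes neither the existence nor the value of the outcome on any $E$.
\end{lem}
\begin{proof}
The tags of $S_g$ are those of the abstractions of interface type in $g$. The root tag is that of $g$.

\emph{Replay.} By recursion on a view $W=(W_0,\delta,\sigma,\ov v,I;\ov r)$ we define its \emph{replay}. This evaluates a function body by the rules of Section~\ref{s:op}, on device $\delta$ with reading $\sigma$, subject to three conventions.
\begin{enumerate}
\item If $W_0=\circ$, the abstraction is $g$ and its state is empty. Otherwise the replay of $W_0$ must be suspended at the creation of a closure, which supplies the abstraction and its state. The function name and the parameters are bound to $\ov v$. The body is evaluated at the path $\tau$, where $\tau$ is the tag of the abstraction.
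\item The logs of the predecessors are those produced by the replays of the views in $I$, all of which must have finished. The rule for $\kw{solo}$ uses the height of $W$ as its label, in place of the event.
\item An abstraction of interface type issues a \emph{request} to create a closure. A call whose function has interface type issues a request to call, once its operands are evaluated. The value of either node is the next unused reply in $\ov r$. If no reply is left, the replay is suspended at that request.
\end{enumerate}
The replay is undefined if it diverges, fails, meets an ill-typed value, or finishes with replies left over.

Every closure of interface type in a replay comes from a handle of $W$, and is never opened. Every other closure was created by this replay or by the replay of a view inside $W$. The operands of call requests and the final result have interface types, so they are built from data and handles only.

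Replace the handles of $W$ by distinct placeholder closures, whose tags are equal exactly when the original tags are. The resulting view can be chosen to depend only on $|W|$. By opacity of the built-ins and induction on evaluation, the replay of $W$ is obtained from the replay of this view by substituting the handles back. Thus $|W|$ determines whether the replay is defined, and it determines the pending request or final result as patterns.

\emph{The table.} Order the labels of replay paths linearly, with numerals in their usual order and before tags. Put $\pi<\pi'$ if $\pi'$ is a proper prefix of $\pi$, or if $\pi$ has the smaller label at the first difference. This is a countable linear order, so it has an order embedding $q$ into $\mathbb Q$. Evaluation completes nodes in this order, so requests are issued at increasing paths. Define $S_g|W|$ to be:
\begin{itemize}
\item $\kw{new}(\tau)$, if the replay is suspended at the abstraction $\tau$;
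\item $\kw{call}(q(\pi),u_0,\ov u)$, if it is suspended at a call at $\pi$ with operand patterns $u_0,\ov u$;
\item $\kw{ret}(u)$, if it finishes with result pattern $u$.
\end{itemize}
Leave $S_g|W|$ undefined when the replay is undefined. A path determines a subexpression of $g$, so each site has one type.

\emph{Simulation.} Run a program containing $g$. An \emph{activation} is a run of an interface-typed closure of $g$, by which we include $g$ itself. Its \emph{region} is the part of that run outside the calls it makes at interface types. Annotate each activation with a view. The creator is the annotation of the called closure, the inbox holds the final views of the aligned predecessors, and the replies are the values of the requests made so far. Annotate each closure created by a request with the current view, and the value of $g$ with $\circ$. Annotations do not affect evaluation.

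We claim that each region is evaluated exactly as the replay of its current view, up to the prefix of its paths and the labels of $\kw{solo}$. We also claim that the other closures of $g$ are called only inside regions. The proof is by induction along $\nb$ and, within a firing, along evaluation. Values reach a region in three ways.
\begin{itemize}
\item They may come from the state of the called closure. By induction, this is the state supplied by the replay of its creator.
\item They may come from the logs of aligned regions. By induction, these are the logs of the replays of the inbox. A predecessor is aligned at a node of the region exactly when its activation is aligned and its own region contains that node. Below $\kw{solo}$ nothing is aligned, in the run or in the replay, since the views in the inbox have smaller height.
\item They may come as the called closure, arguments or replies. These have interface types and are recorded in the view.
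\end{itemize}
So the region and the replay take the same next step. Values pass from a region to other code only as operands of call requests or as results, and these have interface types. This proves both claims.

Now replace, hereditarily, each closure $\langle\tau,\rho\rangle$ with annotation $W$ by $\langle\tau,W\rangle$. This preserves tags and shapes, so it commutes with every step of the code and tables outside $g$. By the first claim, each request or return of an activation becomes the action that $S_g$ prescribes. A predecessor is aligned at a call request with replay path $\pi$ exactly when its activation is aligned and calls at site $q(\pi)$. So corresponding calls have the same aligned predecessors.

The run with $S_g$ therefore matches the run with $g$, request by request. If a region diverges or fails before its next request or return, then $S_g$ is undefined on its view, and the run with $S_g$ fails. Hence one run completes exactly when the other does, and their numerical results agree.
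\end{proof}

\subsection{From finite tables to code}

\begin{lem}[Definability]\label{l:def}
For every finite table $S$ of type $U$ there is a closed expression $e_S:U$, without tables, $\kw{share}$ or $\kw{solo}$, with the following property. In any program, possibly containing other tables, replacing $S$ by $e_S$ changes neither the existence nor the value of the outcome on any $E$.
\end{lem}
\begin{proof}
Let $s_1<\dots<s_k$ be the sites of $S$, and let $n\ge1$ exceed the heights of the shapes in $\mathrm{dom}\,S$.

\emph{Coding views.} Number $\circ$ and the shapes in $\mathrm{dom}\,S$. For a view with one of these shapes, let $\code W$ consist of that number and, for each interface function type, the list of the handles of that type. Code $\circ$ by its number and empty lists. All codes have one local type, and $\code W$ determines $W$.

Whether given data form a view of a given shape is a finite conjunction of tests on base values, list lengths and equality of tags. Since $S$ is finite, case analysis provides expressions for the following tasks, with neighbouring fields represented as lists:
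\begin{itemize}
\item $\kw{open}$ computes the code of a view without replies, from the codes of its creator and inbox, the called closure, the arguments, $\kw{uid}()$ and $\kw{sense}()$;
\item $\kw{extend}$ computes the code of a view extended by one reply;
\item further expressions read the action of a coded view and instantiate its patterns.
\end{itemize}
The first two diverge when the new shape is outside $\mathrm{dom}\,S$. None of them communicates or calls a handle, so they all act pointwise on events.

\emph{The expression.} Let
\[
\kw{gen}=\kw{fun}\ \kw{gen}(c)\{\text{the tuple of the abstractions }\kw{fun}^\tau f(\ov x)\{B_\tau\},\ \tau\text{ a tag of }S\},
\]
and let $e_S$ select component $\tau_0$ of $\kw{gen}(\code\circ)$. Let $\kw{settle}(c)$ perform consecutive $\kw{new}$ actions: while the action of $c$ is $\kw{new}(\tau)$, it extends $c$ by component $\tau$ of $\kw{gen}(c)$. This loop can be unrolled, since $S$ is finite.

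The body $B_\tau$ first converts its neighbouring-field arguments to lists. For an inbox $m$ of codes, it defines $\kw{round}(m)$ by
\begin{align*}
c_0&=\kw{settle}(\kw{open}(c,m,f,\text{arguments})),\\
c_j&=\kw{if}\ (c_{j-1}\text{ calls at }s_j)\ \{\kw{settle}(\kw{extend}(c_{j-1},v_0(\ov v)))\}\ \kw{else}\ \{c_{j-1}\}\qquad(1\le j\le k).
\end{align*}
Here $v_0,\ov v$ are the instances of the patterns of the action. Field arguments are built by $\kw{tofield}$ inside the branch, and a field result is converted by $\kw{tolist}$ there. The round yields $c_k$ if its action is a return, and diverges otherwise.

Write $[y]$ for a one-element list. Let $\kw{inbox}(y)$ list the device and the value of $y$ of every aligned predecessor. It obtains those on other devices from $\kw{nbr}\{y\}$, and the one on its own device from
\[
\kw{snd}(\kw{rep}(\kw{Pair}(\kw{Null},\kw{Null}))\{z\Rightarrow\kw{Pair}([y],\kw{fst}(z))\}).
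\]
The body then sets $y_0=\kw{Null}$ and, for $1\le i\le n$,
\[
y_i=\kw{let}\ m=\kw{inbox}(y_{i-1})\ \kw{in}\ \kw{if}\ (\text{no value in }m\text{ is }\kw{Null})\ \{[\kw{round}(m')]\}\ \kw{else}\ \{\kw{Null}\},
\]
where $m'$ replaces each value in $m$ by its only element. Finally, $B_\tau$ diverges if $y_n=\kw{Null}$. Otherwise it returns the instance of the return pattern of the view coded in $y_n$, applying $\kw{tofield}$ outermost if the result is a field.

Identify the table closure $\langle\tau,W\rangle$ with component $\tau$ of $\kw{gen}(\code W)$, hereditarily. In a run, these are the only closures of $e_S$ that become handles or reach the rest of the program. The two programs thus have a common set of values, closed under evaluation, and by Theorem~\ref{t:adeq} we may restrict their call relations to it. The auxiliary calls inside $e_S$ can be unfolded. After this, the operator of $B_\tau$ consults the call relation only at the calls $v_0(\ov v)$.

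\emph{Claim: over a causal $\K$, the body $B_\tau$ yields $\Psi$ on $(D,F,\ov\Phi)$ if and only if some session has result $\Psi$.}

Call a family of views following $S$ a \emph{presession} if it satisfies (S1) and (S3), with arbitrary prescribed inboxes. The $j$-th branch of $\kw{round}$ is entered by exactly the events that call at $s_j$. Hence, on an initial subset of $D$, the values of $\kw{round}$ are exactly the codes of a presession with the given inboxes. Since $\K$ is causal, we have two facts.
\begin{enumerate}
\item[(a)] A presession is determined by its inboxes. This follows by induction on the sites.
\item[(b)] A presession restricts to a presession on any initial subset $D'$. Indeed, $D'\cap D_s$ is initial in $D_s$.
\end{enumerate}
Let the depth of an event be the number of edges in a longest $\nb$-chain of $D$ ending at it. Let $D^i$ be the initial set of the events of depth less than $i$. An event lies in $D^i$ exactly when all its predecessors lie in $D^{i-1}$. So, by induction, the $i$-th round is executed on exactly $D^i$, and $y_i$ is non-null exactly there.

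Suppose that a session on $D$ exists. The height of $W_\ev$ is the depth of $\ev$, so $D=D^n$. By (b) and induction on $i$, the $i$-th round yields the restriction of the session to $D^i$. Thus $B_\tau$ yields its result.

Conversely, suppose that $B_\tau$ yields $\Psi$. Then $D=D^n$, and the $i$-th round yields a presession $Q_i$ on $D^i$ whose inboxes are taken from $Q_{i-1}$. We show that $Q_i$ is a session, starting from the empty $Q_0$. If $Q_{i-1}$ is a session, its inboxes are also taken from $Q_{i-1}$. By (b) and (a), $Q_i$ agrees with $Q_{i-1}$ on $D^{i-1}$. All predecessors of events in $D^i$ lie in $D^{i-1}$, so $Q_i$ satisfies (S2). Thus $Q_n$ is a session with result $\Psi$, and the claim is proved.

\emph{Conclusion.} Let $\mathcal G$ and $\mathcal G'$ be the operators of the programs with $S$ and with $e_S$, and let $\K$ and $\K'$ be their least fixed points. By the claim, $\mathcal G$ and $\mathcal G'$ agree on causal relations. By Theorem~\ref{t:adeq}, both $\K$ and $\K'$ are causal. So $\mathcal G'(\K)=\K$, which gives $\K'\subseteq\K$, and symmetrically $\K\subseteq\K'$. Since $S$ and $e_S$ denote the same constant field, the outcomes coincide.
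\end{proof}

\subsection{Full abstraction and its consequences}\label{a:main}

We use two elementary facts.
\begin{itemize}
\item[(F1)] A completed run consults finitely many entries of a table. It is unchanged if the table is cut down to any subtable containing those entries, or is enlarged.
\item[(F2)] Put $g_C=\kw{fun}(p)\{C[p(\ov x)]\}$. Then $C[e]$, $C[\hat e(\ov x)]$ and $g_C(\hat e)$ have the same outcomes. Indeed, each inserted call has a single tag, so it changes neither the aligned predecessors nor the values of its arguments and result. The runs differ only in path labels and in the states of closures of $C$, which agree on the variables read.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:fa}]
For a finite table $S$ of type $(A)\to\kw{num}$, let $C_S=e_S(\kw{fun}(\ov x)\{[\cdot]\})$. This context contains neither $\kw{share}$ nor $\kw{solo}$. By Lemma~\ref{l:def},
\begin{equation}\label{e:one}
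C_S[e]\Downarrow_E\Phi\iff\den{e}^E(S)=\Phi .
\end{equation}
For a context $C$, let $S_C$ be the table that Lemma~\ref{l:tab} gives for $g_C$. It does not depend on $e$. By (F2), that lemma and (F1),
\begin{equation}\label{e:two}
C[e]\Downarrow_E\Phi\iff\den{e}^E(S)=\Phi\text{ for some finite }S\subseteq S_C .
\end{equation}

For part~1, $e_1\lesssim_E e_2$ implies $\den{e_1}^E\subseteq\den{e_2}^E$ by~\eqref{e:one}. The converse follows by applying~\eqref{e:two} first to $e_1$ and then to $e_2$.

For part~2, a table on which the denotations differ gives a context by~\eqref{e:one}. Conversely, suppose that $C[e_i]\Downarrow_E\Phi_i$ with $\Phi_1\ne\Phi_2$. Then~\eqref{e:two} gives finite $S_1,S_2\subseteq S_C$. Their union $S$ is again a finite subtable of $S_C$, and $\den{e_i}^E(S)=\Phi_i$ by (F1).

In both parts the separating context can be taken to be $C_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:comp}]
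Suppose that $\den{R_i(\ov x_i)}^E\subseteq\den{e_i}^E$ for each $i$. By Lemma~\ref{l:def} we may replace $R_i$ by $e_{R_i}$, and Theorem~\ref{t:fa} gives $e_{R_i}(\ov x_i)\lesssim_E e_i$. The preorder $\lesssim_E$ is preserved by placing both sides in an expression with a hole. Changing one hole at a time and applying Theorem~\ref{t:fa} again proves the inclusion $\supseteq$.

Conversely, let $\den{C[e_1,\dots,e_n]}^E(S)=\Phi$. Replace each $e_i$ by $\hat e_i(\ov x_i)$, as in (F2), and then $\hat e_i$ by $S_{\hat e_i}$, using Lemma~\ref{l:tab}. The outcome is still $\Phi$. By (F1) it remains so for suitable finite $R_i\subseteq S_{\hat e_i}$. The same three facts give $\den{R_i(\ov x_i)}^E\subseteq\den{S_{\hat e_i}(\ov x_i)}^E=\den{e_i}^E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fo}]
Assume the inclusion of field transformers, and give $\hat e_1$ and $\hat e_2$ the same tag. They neither receive nor return closures. So, in a derivation of an outcome of $S(\hat e_1)$, the part below each call of $\hat e_1$ derives some $\Phi\in\F{e_1}^D_X$. Replace each such part by a derivation of $\Phi\in\F{e_2}^D_X$. This gives $\den{e_1}^E\subseteq\den{e_2}^E$, and Theorem~\ref{t:fa} applies.

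Conversely, let $\Phi\in\F{e_1}^D_X$. Form $E$ from $D$ by giving each $\ev\in D$ one more predecessor $\ev^*$, which lies on a fresh device of its own and has no predecessors. Consider the following behaviour of a root closure with argument $p$. At $\ev^*$ it returns $0$. At $\ev\in D$ it calls $p$ at site $0$ with arguments $X(\ev)$, receives $\Phi(\ev)$, and returns $0$.

Let $S$ consist of exactly the shapes and actions of this behaviour. The view at $\ev^*$ is identified by its device, and the views at $\ev$ by the device of $\ev^*$ in their inbox. So $S$ is a well-defined finite table, and $\den{e_1}^E(S)$ is defined. If $e_1\lesssim_E e_2$, then $\den{e_2}^E(S)$ is defined too. As $S$ has no other entries, that run calls $\hat e_2$ on exactly $D$, with arguments $X$ and replies $\Phi$. Hence $\Phi\in\F{e_2}^D_X$.
\end{proof}

\end{document}
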